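# Fluctuations And The Choice Of Pairing Symmetry In Two Dimensional Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract**

Thermal fluctuations of two competing order parameters, such as $S_{xy}$ and $d_{x^2-y^2}$, are treated rigorously in the Ginzburg-Landau functional of a BCS lattice model. For small Ginzburg parameter $g$, the point where the two symmetries meet is shown to move by an explicit vector of size $g\ln(1/g)$, with an error of order $g$. In the displaced normal region, correlations decay exponentially and the phase stiffness vanishes. The degradation of $T_c$ exceeds the usual Kosterlitz-Thouless estimate by a factor of order $\ln(1/g)$, and that estimate can give the wrong sign for the shift of the symmetry boundary. A phase with broken time reversal symmetry is shown to lie between the two pure states.

---

When two pairing channels of a layered superconductor have nearly equal strength, fluctuations can decide the symmetry of the order parameter (OP). This question arose for Bi2212, where a square lattice model with on-site repulsion and first and second neighbour attraction has closely competing $S_{xy}$ and $d_{x^2-y^2}$ solutions [1]. Photoemission later favoured $d_{x^2-y^2}$ in that compound [2], but the theoretical question is a general one.

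Chattopadhyay, Gaitonde and Taraphder [3] computed the mean field stiffness $\rho_s$ of each pure state of this model. They solved the Kosterlitz-Thouless (KT) condition $\rho_s=2T/\pi$ and selected the symmetry with the highest solution. This gave a reduced $T_c$, proposed as an upper bound, and a smaller $S_{xy}$ region. The same way of comparing symmetries remains in use [4]. It leaves out amplitude fluctuations, as well as the effect of fluctuations in one channel on the other.

Later work addresses parts of the problem. The optical sum rule bounds $T_c$ at any coupling [5], but the bound does not distinguish symmetries and is of the order of the Fermi energy. For a single OP, perturbation theory and simulations give a shift of $T_c$ that contains a logarithm of the Ginzburg parameter [6,7]. The response of another order to these fluctuations has been calculated [8]. Two component OPs have been studied in self-consistent Gaussian approximations [9,10] and in phase-only models [11]. To our knowledge, the phase diagram of two competing channels has not been located with a proved error bound.

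In this letter we do so for the Ginzburg-Landau (GL) functional, retaining all amplitude, phase and vortex configurations. We find that the mean field diagram near the degeneracy is translated, and we express the translation through Fermi surface (FS) averages. The displacement is the Hartree one familiar from [6,9,10]. Our task is to prove that all remaining effects amount to $O(g)$, in a model whose competing interactions rule out the usual ferromagnetic correlation inequalities. The result replaces the selection rule of [3].

The passage from electrons to the GL functional is the standard weak coupling one [12], and we take it as given. On the ordered side we prove phase coherence over exponentially large distances. We do not prove algebraic order at infinite distance.

Let $\eta_1(\vec k)$ and $\eta_2(\vec k)$ solve the linearized gap equation in the A$_1$ and B$_1$ representations, with mean field temperatures $T_1$ and $T_2$. Angular brackets denote FS averages with weight $1/|\vec v|$, and $\langle\eta_a^2\rangle=1$. For $\Delta_{\vec k}=\sum_a\Delta_a\eta_a$ the free energy density is

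$$N\Big[\sum_a\tau_a|\Delta_a|^2+\tfrac b2\langle|\vec v\cdot\nabla\Delta_{\vec k}|^2\rangle+\tfrac b2\langle|\Delta_{\vec k}|^4\rangle\Big].$$

Here $N$ is the density of states per spin, $\tau_a=\ln(T/T_a)$ and $b=7\zeta(3)/8\pi^2T^2$. We discretize at the coherence length $\xi=(b\langle v_x^2\rangle/2)^{1/2}$ and set $\Delta_a=(T/N\xi^2)^{1/2}\psi_a$. The field $\psi_x\in\mathbb C^2$ lives on an $L\times L$ torus, with $L$ a power of two. Its weight is $e^{-S}$, where

$$S=\sum_x\Big[\sum_{\mu=1,2}(\nabla_\mu\psi)^\dagger J_\mu\nabla_\mu\psi+\sum_a\tau_a|\psi_a|^2+\frac g2Q(\psi)\Big],\tag{1a}$$

$$Q(\psi)=\langle|\eta_1\psi_1+\eta_2\psi_2|^4\rangle=\sum_{a,b}u_{ab}|\psi_a|^2|\psi_b|^2+4u_{12}({\rm Re}\,\bar\psi_1\psi_2)^2,\tag{1b}$$

$$J_{1,2}=\begin{pmatrix}\kappa_1&\pm\gamma\sqrt{\kappa_1\kappa_2}\\ \pm\gamma\sqrt{\kappa_1\kappa_2}&\kappa_2\end{pmatrix}.\tag{1c}$$

The $\nabla_\mu$ are nearest neighbour differences, and

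$$u_{ab}=\langle\eta_a^2\eta_b^2\rangle,\qquad \kappa_a=\frac{\langle v_x^2\eta_a^2\rangle}{\langle v_x^2\rangle},\qquad \gamma\sqrt{\kappa_1\kappa_2}=\frac{\langle v_x^2\eta_1\eta_2\rangle}{\langle v_x^2\rangle},\qquad g=\frac{2T}{N\langle v_x^2\rangle}.$$

As usual, $g$ is held at its value at the transition. The competition between A$_1$ and B$_2$ ($d_{xy}$) has the same form after a $45^\circ$ rotation of the axes.

We assume $|\gamma|<1$ and $0<u_{12}<\sqrt{u_{11}u_{22}}$, which excludes only degenerate cases. Note that $Q(\psi)\ge|\psi|^4$. Positive constants $C,c$ may change from line to line and depend only on $u_{ab},\kappa_a,\gamma$, unless a subscript indicates otherwise.

A pure mean field state has $|\psi_a|^2=-\tau_a/gu_{aa}$ and $\rho_s=2T\kappa_a|\psi_a|^2$. The procedure of [3] therefore gives

$$\ln(T_a/T_a^{KT})=2g\,c_a^0,\qquad c_a^0=\frac{u_{aa}}{2\pi\kappa_a}.\tag{2}$$

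The actual phase diagram is governed by

$$r_a=\tau_a+c_a\,g\ln\frac1g,\qquad c_a=\frac{1}{2\pi\sqrt{1-\gamma^2}}\sum_b\frac{u_{ab}}{\kappa_b}>c_a^0 .\tag{3}$$

**Theorem 1.** *There is a constant $C_0$ with the following property. Suppose that for $(a,b)=(1,2)$ and $(2,1)$*

$$C_0\,g+(c_a-c_a^0)\,g\ln(1+|r_b|/g)\le r_a\le\tfrac12 .\tag{4}$$

*Let $L\ge Cg^{-1/2}$, and let $F,F'$ be bounded functions of the fields on two columns, or two rows, a distance $d\le L/2$ apart. Then*

$$|{\rm Cov}(F,F')|\le C\|F\|_\infty\|F'\|_\infty\,e^{-c\sqrt g\,d}.$$

*Any phase twist of the boundary condition across one direction changes the logarithm of the partition function by at most $Ce^{-c\sqrt gL}$.*

Thus region (4) has no superconductivity. It also has no time reversal breaking, nematic or charge $4e$ order.

To describe the remaining regions, put $m^2=\max_a|r_a|=Rg$ and

$$U(z)=\sum_a(r_a/m^2)|z_a|^2+\tfrac12Q(z).\tag{5}$$

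By Eq.(1b), the minimizers of $U$ have ${\rm Re}\,\bar z_1z_2=0$ and unique values $n_a=|z_a|^2$. There are four cases:

- normal, if $r_1,r_2\ge0$;
- pure A$_1$, if $r_1<0$ and $u_{11}r_2\ge u_{12}r_1$;
- pure B$_1$, if $r_2<0$ and $u_{22}r_1\ge u_{12}r_2$;
- A$_1\pm i$B$_1$ otherwise.

Let $\ell$ be the power of two with $1/2<m\ell\le1$. Tile the torus by closed squares of side $\ell$, so that neighbours share a side. For a side $\sigma$, let $\Psi_\sigma$ be $R^{-1/2}$ times the average of $\psi$ along $\sigma$. Given a tolerance $0<\alpha<1$, call a square *good* if its four $\Psi_\sigma$ lie within $\alpha$ of one and the same minimizer of $U$. Otherwise call it *bad*.

**Theorem 2.** *Let $R\ge C_\alpha$, $m\le1$ and $L\ge4\ell$. Then:*

*(i) Any $n$ given squares are all bad with probability at most $e^{-c_\alpha Rn}$.*

*(ii) For parallel sides at distance $d\ge\ell$,*

$${\rm Re}\,\mathbb E\,\bar\Psi_{\sigma,a}\Psi_{\sigma',a}\ge n_a-C\alpha-C\,\frac{1+\ln(d/\ell)}R .$$

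*(iii) If $\sqrt{n_1n_2}>C\alpha$, the signs $s_\sigma={\rm sgn\,Im}\,\bar\Psi_{\sigma,1}\Psi_{\sigma,2}$ satisfy $\mathbb E\,s_\sigma s_{\sigma'}\ge1-Ce^{-c_\alpha R}$ at all distances.*

Part (i) identifies the symmetry of the OP. Part (ii) gives coherence out to distances $\ell e^{cn_aR}$. Part (iii) is true long range order that breaks time reversal symmetry.

We begin the proofs with a Gaussian reference field. Let $M={\rm diag}(M_1,M_2)$ with $g\le M_a\le1$. In this part of the argument $m^2=\min_aM_a$, and $R=m^2/g$ and $\ell$ are related to $m$ as before. Put

$$A(q)=\sum_\mu2(1-\cos q_\mu)J_\mu,\qquad S_M(\psi)=(\psi,(A+M)\psi).$$

Let $X$ have the law $\mu_M\propto e^{-S_M}$, with partition function $\mathcal Z_M$. Its on-site covariance is diagonal, because the off-diagonal entry of $(A+M)^{-1}$ is odd under $q_1\leftrightarrow q_2$. Denote the diagonal entries by $G_a^L$, and their limits as $L\to\infty$ by $G_a(M)$.

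With $\omega^2=|q|^2+m^2$ we have $A+M\ge c\omega^2$, and $\|\partial^kA\|\le C\omega^{2-k}$ for $k=1,2,3$. Hence

$$\|\partial^k(A+M)^{-1}\|\le C\omega^{-2-k},\qquad|\partial^k\ln\det(A+M)|\le C\omega^{-k}.$$

Three integrations by parts bound the Fourier coefficients of $(A+M)^{-1}$ by $C(m|x|)^{-3}$, and those of $\ln\det(A+M)$ by $Cm^{-1}|x|^{-3}$. For $L\ge\ell$, Poisson summation then gives

$$|G_a^L-G_a|\le C,\qquad|\ln\mathcal Z_M-pL^2|\le\frac C{mL},\tag{6a}$$

where $p$ does not depend on $L$. For short distances we cut the Fourier integral smoothly at $|q|\sim1/(1+|x|)$ and integrate the outer part by parts once. This gives

$$\|\mathbb E\,X_xX_y^\dagger\|\le C\Big[1+\ln_+\frac{\ell}{1+|x-y|}\Big].\tag{6b}$$

At small $q$ with polar angle $\varphi$, one has $[A^{-1}]_{aa}=[\kappa_aq^2(1-\gamma^2\cos^22\varphi)]^{-1}+O(1)$. The disc $|q|<m$ contributes $O(1)$ to $G_a(m^2\mathbb 1)$. Dropping $m^2$ outside this disc also changes the integral by $O(1)$. Therefore

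$$4\pi\kappa_aG_a(m^2\mathbb 1)=\frac{\ln(1/m^2)}{\sqrt{1-\gamma^2}}+O(1).\tag{7a}$$

Each $G_a$ decreases as $M$ increases. If $M_a\le M_b$, we also have

$$4\pi\kappa_aG_a(M)\ge\frac{\ln(1/M_b)}{\sqrt{1-\gamma^2}}+\ln\frac{M_b}{M_a}-C.\tag{7b}$$

To see this, use $(A+M)^{-1}\ge(A+M_b)^{-1}$ for $q^2>M_b$, and $[(A+M)^{-1}]_{aa}\ge(\kappa_aq^2+M_a)^{-1}$ for $q^2<M_b$.

We now Wick order with respect to $\mu_M$. For a complex Gaussian variable of variance $w$, $:\!|\phi|^4\!:\;=|\phi|^4-4w|\phi|^2+2w^2$. Applying this under the FS average in Eq.(1b), we obtain the identity $S=S_M+V+e_LL^2$, with

$$V=\sum_x\Big[\frac g2:\!Q(\psi_x)\!:+:\!\psi_x^\dagger D\psi_x\!:\Big],\tag{8a}$$

$$D_a=\tau_a+2g(uG^L)_a-M_a,\qquad e_L=\sum_aD_aG_a^L-g\,G^L\!\cdot uG^L .\tag{8b}$$

Here $D={\rm diag}(D_1,D_2)$. The following estimate controls $V$ uniformly in the volume and in the number of length scales below $\ell$. Write $\epsilon=R^{-1/4}$ and $\mathcal E(Z)=\sum_x(|\nabla Z_x|^2+g|Z_x|^4)$.

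**Lemma.** *Let $Y_x$ be a Wick monomial of degree at most three in $X_x,\bar X_x$. Let $P$ be a monomial of degree $j\in\{1,2,3\}$ in $Z_x,\bar Z_x$. There is a function $W(X)$ with $\mathbb EW\le C\epsilon m^2L^2$ such that, for every field $Z$,*

$$g\Big|\sum_xY_xP(Z_x)\Big|\le C\epsilon\,\mathcal E(Z)+W(X).\tag{9}$$

*Proof.* For $s=1,2,4,\dots,\ell$, partition the sites into disjoint dyadic blocks of $s\times s$ sites. Let $Y^{(s)}$ be the block average of $Y$. Then

$$Y=Y^{(\ell)}+\sum_{s\ge2}\big(Y^{(s/2)}-Y^{(s)}\big).$$

Wick's theorem and Eq.(6b) give $\mathbb E|Y^{(s)}|^2\le C[1+\ln(\ell/s)]^3$. For Gaussian polynomials of bounded degree, the $L^8$ norm is at most a constant times the $L^2$ norm [13].

On a block $B$ of side $s$, the difference $Y^{(s/2)}-Y^{(s)}$ has zero mean and takes at most four values. Its largest modulus $y_B$ therefore obeys $\mathbb Ey_B^8\le C[1+\ln(\ell/s)]^{12}$.

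Let $Z_B$ be the average of $Z$ on $B$, and let $e$ be the part of $\mathcal E(Z)$ inside $B$. Because of the zero mean, we may subtract $P(Z_B)$ from $P(Z_x)$. Hölder's inequality then bounds the contribution of $B$ by

$$Cg\,y_B\,s^{(3-j)/2}\,\|Z\|_4^{j-1}\,\|Z-Z_B\|_2,$$

with norms taken on $B$. Here $\|Z\|_4\le(e/g)^{1/4}$. The last factor is at most $Cse^{1/2}$ by the Poincaré inequality, and at most $s^{1/2}(e/g)^{1/4}$ by Hölder's inequality. We take the geometric mean of these two bounds. With $\theta=(7-2j)/8\ge1/8$, the contribution is at most

$$C(gs^2)^{1/4}\,y_B\,(gs^2)^\theta e^{1-\theta}\le C(gs^2)^{1/4}\big[e+gs^2(1+y_B^8)\big].$$

Now $(gs^2)^{1/4}\le\epsilon(s/\ell)^{1/2}$. The sum over blocks and scales is thus at most $C\epsilon\mathcal E(Z)$ plus a function of $X$ with mean at most $C\epsilon gL^2$.

For the remaining term, let $y$ be the value of $|Y^{(\ell)}|$ on a block. That block contributes at most

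$$y\,(g\ell^2)^{1-j/4}e^{j/4}\le\epsilon e+\epsilon^{-3}g\ell^2(1+y^4).$$

Since $\mathbb Ey^4\le C$ and $\epsilon^{-3}g=\epsilon m^2$, Eq.(9) follows. ∎

We apply the Lemma in the manner of the variational method of Barashkov and Gubinelli [14]. For a probability measure $\nu$ with finite fourth moments, put

$$\mathcal F(\nu)=\mathbb E_\nu V+H(\nu|\mu_M),$$

where $H$ is the relative entropy. The Gibbs measure minimizes $\mathcal F$. If $\nu$ is the Gibbs measure conditioned on an event $\mathcal A$, then $\mathcal F(\nu)=-\ln\mathbb E_{\mu_M}[e^{-V}1_{\mathcal A}]$.

Talagrand's transport inequality [15] provides a coupling $\psi=X+Z$, with $\psi\sim\nu$ and $X\sim\mu_M$, for which $\mathbb ES_M(Z)\le H(\nu|\mu_M)$. We expand $V(X+Z)$ by the binomial rule for Wick products. The term $V(X)$ has mean zero, and the mixed quartic terms are covered by Eq.(9). The mixed quadratic term obeys

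$$2|(X,DZ)|\le\epsilon\,(Z,(A+m^2)Z)+\epsilon^{-1}(DX,(A+m^2)^{-1}DX).$$

The last inner product has mean at most $C\|D\|^2\sum_q\omega^{-4}\le C\|D\|^2L^2/m^2$. Collecting terms, we get

$$\begin{aligned}\mathcal F(\nu)\ge{}&\mathbb E\Big[(Z,(A+M+D)Z)+\frac g2\sum_xQ(Z_x)-C\epsilon\big(\mathcal E(Z)+m^2\|Z\|_2^2\big)\Big]\\&-C\Big(\epsilon m^2+\frac{\|D\|^2}{\epsilon m^2}\Big)L^2 .\end{aligned}\tag{10}$$

*Proof of Theorem 1.* We first solve the Hartree equations

$$M_a=\Phi_a(M)\equiv\tau_a+2g(uG(M))_a$$

in the rectangle $R_0g\le M_a\le2r_a$. The large constant $R_0$ will be fixed below, and $C_0$ is chosen after it.

By Eq.(7a) and monotonicity, $\Phi_a\le r_a+Cg\le2r_a$ throughout the rectangle. On the face $M_a=R_0g$, Eqs.(7) give

$$\Phi_a\ge r_a-(c_a-c_a^0)\,g\ln(2r_b/g)-c_a^0\,g\ln R_0-Cg .$$

By Eq.(4), this is at least $R_0g$ when $C_0$ is large. Thus $\Phi_a-M_a$ has opposite signs on opposite faces. The Poincaré-Miranda theorem supplies a solution, and it has $R\ge R_0$.

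For this $M$, put $\delta G=G^L-G$. Eq.(8b) becomes

$$D_a=2g(u\,\delta G)_a,\qquad e_L=-g\,G\cdot uG+g\,\delta G\cdot u\,\delta G .$$

By Eq.(6a), both $D$ and the $L$ dependent part of $e_L$ are $O(g)$. For large $R_0$ the square bracket in Eq.(10) is therefore nonnegative. Together with Jensen's inequality, this gives

$$0\le\ln\mathbb E_{\mu_M}e^{-V}\le C\epsilon m^2L^2 .$$

Let $\mathcal Z(k,l)$ be the partition function of Eq.(1) on a $k\times l$ torus. The terms proportional to the area cancel in the combination

$$\Gamma(L)\equiv4\ln\mathcal Z(L,L)-\ln\mathcal Z(2L,2L)\le\frac C{mL}+C\epsilon(mL)^2 .\tag{11}$$

Take $L_0=2^i\ell$ with $i$ a large fixed integer, and then take $R_0$ large. This makes $\Gamma(L_0)\le1/100$, with $L_0\le C/m\le Cg^{-1/2}$.

We pass to larger sizes by repeated doubling. We do not claim this device as our own, since we recall its use for mass gaps in spin models, but we give the argument in full.

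The bond weights in Eq.(1a) are Gaussian kernels. The transfer operators in both directions are therefore positive semidefinite, and the quartic term makes them trace class. Define

$$\delta(k,l)=2\ln\mathcal Z(k,l)-\ln\mathcal Z(k,2l),\qquad\delta'(k,l)=2\ln\mathcal Z(k,l)-\ln\mathcal Z(2k,l).$$

Let $\lambda_0\ge\lambda_1\ge\dots\ge0$ be the eigenvalues at width $k$, and put $t_l=\sum_{n\ge1}(\lambda_n/\lambda_0)^l$. Then

$$e^{\delta(k,l)}=\frac{(1+t_l)^2}{1+t_{2l}},\qquad t_{2l}\le\min(t_l,t_l^2).$$

It follows that $0\le t_l\le e^{\delta(k,l)}-1$, and that

$$\delta(k,2l)\le2t_l^2\le3\,\delta(k,l)^2\qquad\text{if }\delta(k,l)\le\tfrac15 .\tag{12a}$$

The same holds for $\delta'$ when $k$ is doubled. Doubling the two sides in either order gives

$$2\delta(k,l)+\delta'(k,2l)=2\delta'(k,l)+\delta(2k,l).\tag{12b}$$

At $k=l=L$, both sides of Eq.(12b) equal $\Gamma=\Gamma(L)$. Hence $\delta(2L,L)$ and $\delta'(L,2L)$ are at most $\Gamma$.

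Suppose $\Gamma\le1/100$. Eq.(12a) gives $\delta(2L,2L)\le3\Gamma^2$. Eq.(12b) at $(L,2L)$ then gives $\delta'(L,4L)\le2\Gamma+3\Gamma^2\le3\Gamma$, so that $\delta'(2L,4L)\le27\Gamma^2$. Consequently

$$\Gamma(2L)=2\delta(2L,2L)+\delta'(2L,4L)\le33\,\Gamma(L)^2 .$$

Iteration yields $33\,\Gamma(L)\le e^{-L/L_0}$. At every width $L\ge2L_0$, and in either direction, we therefore have

$$t_{L/2}\le e^{-L/2L_0},\qquad\lambda_1/\lambda_0\le e^{-1/L_0}.$$

Let $\mathcal T$ be the transfer operator, normalized so that $\lambda_0=1$, and let $\Pi$ project on its leading eigenvector. Then $\|\mathcal T^d-\Pi\|\le e^{-d/L_0}$. For $d\le L/2$, the trace norm of $\mathcal T^{L-d}-\Pi$ is at most $e^{-L/2L_0}$. Inserting these bounds in ${\rm Tr}(F\mathcal T^dF'\mathcal T^{L-d})/{\rm Tr}\,\mathcal T^L$ proves the decay of the covariance.

A twist inserts a global phase rotation in ${\rm Tr}\,\mathcal T^L$. This rotation fixes the leading eigenvector, which is unique and positive. It therefore changes the trace by at most $2t_L$. ∎

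*Proof of Theorem 2.* Now choose $M=m^2\mathbb 1$ with $m^2=\max_a|r_a|$. Eqs.(6a) and (7a) give

$$M_a+D_a=r_a-c_ag\ln R+O(g)=r_a+O(\epsilon m^2),$$

and in particular $\|D\|\le Cm^2$. Write $Z=\sqrt R\,z$, let $U_*=\min U$, and put

$$\Xi=\sum_x\big[|\nabla z_x|^2+m^2(U(z_x)-U_*)\big].$$

Since $|z|^2+|z|^4\le C(1+U-U_*)$, Eq.(10) gives, for large $R$,

$$\mathcal F(\nu)\ge Rm^2L^2(U_*-C\epsilon)+cR\,\mathbb E\,\Xi .$$

For an upper bound, translate $\mu_M$ by the constant field $\sqrt R\,z_*$, where $z_*$ minimizes $U$. This shows that $\min\mathcal F\le Rm^2L^2(U_*+C\epsilon)$. Subtracting the two bounds, we find for any event $\mathcal A$ that

$$-\ln\mathbb P(\mathcal A)\ge cR\,\mathbb E\,\Xi-C\epsilon Rm^2L^2 .\tag{13}$$

The expectation refers to the coupling for the measure conditioned on $\mathcal A$.

Let $\mathcal A$ be the event that all $L^2/\ell^2$ squares are bad, and let $\mathcal M$ be the set of minimizers of $U$. The matrix $u$ is positive definite, so $\mathcal M$ depends continuously on $r/m^2$. Compactness and quartic growth then give, uniformly in $r/m^2$,

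$${\rm dist}(z,\mathcal M)\le\alpha/4+C_\alpha\,(U(z)-U_*).$$

Let $\Xi_B$ be the part of $\Xi$ in a square $B$, and let $z_B$ be the average of $z$ there. Averaging the last inequality over $B$ and using the Poincaré inequality, we get

$${\rm dist}(z_B,\mathcal M)\le\alpha/4+C_\alpha\Xi_B+C\,\Xi_B^{1/2}.$$

Let $z_\sigma$ and $X_\sigma$ be averages along a side of $B$. Summing differences along the lines perpendicular to $\sigma$ and applying the Cauchy-Schwarz inequality gives $|z_\sigma-z_B|\le\Xi_B^{1/2}$. Also $\Psi_\sigma=z_\sigma+R^{-1/2}X_\sigma$, and $C\,\Xi_B^{1/2}\le\alpha/4+C_\alpha\Xi_B$. A bad square must therefore satisfy

$$\alpha/2\le C_\alpha\Xi_B+R^{-1/2}\sum_{\sigma\subset B}|X_\sigma| .$$

By Eq.(6b), $\mathbb E|X_\sigma|\le C$. For large $R$ we conclude that $\mathbb E\,\Xi_B\ge c_\alpha$ for every square. Each site lies in at most four squares, and $m^2L^2\le L^2/\ell^2$. Eq.(13) thus gives

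$$\mathbb P(\mathcal A)\le e^{-c_\alpha RL^2/\ell^2}.$$

The measure has nearest neighbour interactions and is reflection invariant, so it is reflection positive in lines of sites. Badness is invariant under the reflections of a square. The chessboard estimate [16] then bounds the probability that $n$ given squares are bad by $\mathbb P(\mathcal A)^{n\ell^2/L^2}$. This proves (i).

For (ii) we use the infrared bound [16]. For gradient couplings $J_\mu>0$ and any on-site potential, it states that the normalized Fourier modes obey $\mathbb E\,\hat\psi_q\hat\psi_q^\dagger\le A(q)^{-1}$ for $q\ne0$. With $q_\parallel$ the component of $q$ along $\sigma$, it gives

$$R\,\mathbb E|\Psi_\sigma-\Psi_{\sigma'}|^2\le\frac C{L^2}\sum_{q\ne0}\frac{\min(1,q^2d^2)}{q^2(1+\ell^2q_\parallel^2)}\le C\,[1+\ln(d/\ell)].$$

By (i), $\mathbb E|\Psi_{\sigma,a}|^2\ge n_a-C\alpha$. Expanding $|\Psi_{\sigma,a}-\Psi_{\sigma',a}|^2$ proves (ii).

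Part (iii) is a Peierls argument, of the kind used for scalar fields by Glimm, Jaffe and Spencer [17]. The minimizers have ${\rm Im}\,\bar z_1z_2=\pm\sqrt{n_1n_2}$, so the four sides of a good square carry the same sign. This sign is constant along any chain of good squares that share sides.

Hence $s_\sigma\ne s_{\sigma'}$ requires either a bad square at $\sigma$ or $\sigma'$, or a circuit of bad squares joined by sides or corners. The circuit must surround $\sigma$ or $\sigma'$, or wind around the torus. There are at most $C^n$ such sets of $n$ squares. By (i), their total probability is at most $\sum_{n\ge1}(Ce^{-c_\alpha R})^n$. ∎

We turn to the consequences. For a fixed constant $C$, the square $|r_1|,|r_2|\le Cg$ contains points of the normal phase and points with long range time reversal breaking order. A true phase transition therefore occurs within $O(g)$ of

$$\tau_a=-c_a\,g\ln(1/g).$$

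Neither coefficient $c_a$ can be improved. When $r_1=r_2$, Theorem 1 bounds every transition temperature in the GL range by

$$\ln(T_a/T_c)\ge c_a\,g\ln(1/g)-Cg .\tag{14}$$

For small $g$ the estimate of [3] is thus a valid upper bound on $T_c$. The degradation it predicts is too small by at least the factor $(c_a/2c_a^0)\ln(1/g)$, to leading order.

Eq.(14) is also stronger than the single channel law [6], whose coefficient is $c_a^0$. For example, take a parabolic band with $\eta_1=1$ and $\eta_2=\sqrt2\cos2\varphi$, and put ${\rm Gi}=T/E_F$. Then $g=4\pi{\rm Gi}$, $u_{11}=u_{12}=\kappa_a=1$ and $\gamma^2=1/2$. The $s$ wave shift is $4\,{\rm Gi}$ by the method of [3], and $2\,{\rm Gi}\ln(1/{\rm Gi})$ for a single channel. At the symmetry boundary it is $4\sqrt2\,{\rm Gi}\ln(1/{\rm Gi})$.

The extra suppression in our bound fades only logarithmically as the channels are separated. If $\ln(T_1/T_2)=g^\beta$ with $0<\beta<1$, Eq.(4) gives, for small $g$,

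$$\ln(T_1/T_c)\ge\big[\beta c_1+(1-\beta)c_1^0\big]\,g\ln(1/g)-Cg .$$

Next consider cooling at fixed couplings, which leaves $r_2-r_1$ unchanged. If $r_2-r_1$ is a large positive multiple of $g$, Theorem 2 shows that the A$_1$ amplitude develops while the B$_1$ amplitude is still negligible. For the opposite sign the roles are exchanged. The symmetry boundary is therefore

$$\ln\frac{T_1}{T_2}=\frac{g\ln(1/g)}{2\pi\sqrt{1-\gamma^2}}\Big[\frac{u_{11}-u_{12}}{\kappa_1}-\frac{u_{22}-u_{12}}{\kappa_2}\Big]+O(g).\tag{15}$$

The rule of [3] gives $(g/\pi)(u_{11}/\kappa_1-u_{22}/\kappa_2)$ instead. It lacks the logarithm, the mixed gradient factor and the terms in $u_{12}$.

The last omission can reverse the sign. For isotropic $\eta_1=1$, the bracket in Eq.(15) equals $-(u_{22}-1)/\kappa_2<0$. Fluctuations then enlarge the $s$ wave region on every FS. The rule of [3] predicts that this region shrinks whenever $\kappa_2>u_{22}$. An example is a circular FS with $\eta_2^2\propto w=\cos^22\varphi$ and speed $v\propto w+w_0$, for small $w_0>0$. Indeed, with integrals over $\varphi$,

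$$\frac{\kappa_2}{u_{22}}=\frac{\int vw\,\int w/v}{\int v\,\int w^2/v}\longrightarrow\frac32\qquad(w_0\to0).$$

For $S_{xy}$ against $d_{x^2-y^2}$, the sign can be found analytically in one family of bands. Take first and second neighbour hopping, with ratio $0<|\lambda|<1/2$, at the filling where the FS passes through $(\pi/2,\pi/2)$. Let $\eta_1\propto\cos k_x\cos k_y$ and $\eta_2\propto\cos k_x-\cos k_y$.

On this FS, $h=-\cos k_x\cos k_y$ is nonnegative and $|\cos k_x+\cos k_y|=2|\lambda|h$. Thus $\eta_1^2\propto h^2$ and $\eta_2^2\propto h+\lambda^2h^2$, and their ratio increases with $h$. The difference $\eta_1^2-\eta_2^2$ has zero mean, so it changes sign exactly once, from negative to positive, at some $h_0$. The function $f(h)=\eta_1^2/\kappa_1+\eta_2^2/\kappa_2$ is increasing. The bracket in Eq.(15) is then

$$\big\langle(\eta_1^2-\eta_2^2)\,(f(h)-f(h_0))\big\rangle>0 .$$

In these bands fluctuations do shrink the $S_{xy}$ region, as found numerically for Bi2212 in [3], and the effect is logarithmically larger. We have not evaluated Eq.(15) for the six parameter band of [1]. Nor do we claim that $g$ in Bi2212 is small enough for the asymptotic formulas to be accurate.

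By Theorem 2(i), the coarse grained gap in the A$_1$ region is proportional to $\eta_1$ to leading order, so its simple nodes keep their mean field positions. In the intermediate phase the nodes are lifted, except where $\eta_1$ and $\eta_2$ vanish together.

To conclude, we have located the meeting point of two pairing symmetries in the fluctuating GL theory to within $O(g)$. Correlations decay exponentially above it, and time reversal symmetry is broken in a wedge below it. Eq.(15) determines which symmetry appears first, and it involves the overlap of the two gap functions as well as their separate stiffnesses.
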